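# Noncrossing arc diagrams with prescribed arc shapes: from Baxter numbers to $n!$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reading proved that noncrossing arc diagrams are in bijection with permutations. He identified the diagrams with no inflections, and with at most one inflection per arc, with Baxter objects and generic rectangulations respectively. We refine his bijection to a bijection with walks in a wedge, in which the inflection pattern of each arc is a single step. This gives exact and asymptotic counts for every bound on the number of inflections. We also treat bounds growing with $n$, and find the threshold at which the count becomes asymptotic to $n!$.

## 1. Introduction

### Previous results

Place points $1,\dots,n$ on a vertical line. An *arc* runs upwards from one point to another, passing left or right of each point in between. A *noncrossing arc diagram* is a set of arcs that do not cross, and in which no two arcs share an upper endpoint or a lower endpoint.

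For $x\in S_n$, let $\delta(x)$ have one arc from $x_{i+1}$ to $x_i$ for each descent $x_i>x_{i+1}$. An intermediate point lies left of this arc exactly when it occurs left of the descent in $x$. Reading's main theorem [1, Theorem 3.1] says that $\delta$ is a bijection from $S_n$ to noncrossing arc diagrams. The arcs encode the canonical join representation of $x$ in the weak order.

The *word* of an arc records, from bottom to top, whether each intermediate point is left ($\mathsf L$) or right ($\mathsf R$) of it. Collapsing each run of equal letters gives an alternating word, possibly empty, which we call the *shape* of the arc.

Let $\mathcal U_k$ be the set of shapes of length at most $k$, and let $N(n,k)$ count the diagrams whose shapes all lie in $\mathcal U_k$. For $k\ge1$, these are the diagrams with at most $k-1$ inflections per arc. They correspond to the *$k$-clumped permutations* of [2]. Theorems 1.1, 1.2 and 1.3 of [1] are the cases $k=1$, $k=2$ and $k=\infty$.

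Let $\mathcal U_k^+$ be $\mathcal U_k$ together with one shape of length $k+1$, and let $N^+(n,k)$ be the corresponding count. By mirror symmetry, the choice of that shape does not matter. The sets $\mathcal U_k$ and $\mathcal U_k^+$ are all the nonempty proper sets of shapes closed under taking factors. By [1, Corollary 4.5], they give all the nontrivial families of lattice quotients of the weak order defined by shapes.

The first five families have been counted.

| Shapes | Objects | Order of growth |
|---|---|---|
| $\mathcal U_0$ | subsets | $2^n$ |
| $\mathcal U_0^+$ | noncrossing partitions | $4^nn^{-3/2}$ |
| $\mathcal U_1$ | Baxter objects [3, 4] | $8^nn^{-4}$ |
| $\mathcal U_1^+$ | semi-Baxter permutations [5] | $\big(\frac{1+\sqrt5}2\big)^{5n}n^{-6}$ |
| $\mathcal U_2$ | generic rectangulations [2, 6] | $(27/2)^nn^{-1-\pi/\arccos(7/8)}$ |

The last estimate is due to Fusy, Narmanli and Schaeffer [6]. Asinowski, Cardinal, Felsner and Fusy [7] encode that case by quadrant walks related to the Françon–Viennot bijection [8]. To my knowledge, not even the exponential growth rate was known for any later family. Structural extensions of [1] to other lattices and Coxeter types appear in [11, 12, 13].

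### New results

A *step* is a triple $(l,r,\eta)\in\{0,1\}^2\times\mathbb Z$ with $\eta\equiv\xi\pmod 2$, where $\xi=l+r-1$. It moves $(h,p)$ to $(h+\xi,p+\eta)$. There are two steps for each $\eta$. They have $\xi=\pm1$ if $\eta$ is odd, and both have $\xi=0$ if $\eta$ is even. An *excursion* is a sequence of steps from the origin to itself that stays in the wedge $|p|\le h$.

For a nonempty shape $u$, put $\sigma(u)=(l,r,-|u|)$, where $l=1$ exactly when $u$ ends with $\mathsf R$, and $r=1$ exactly when $u$ begins with $\mathsf R$. Put $\sigma(\varnothing)=(1,0,0)$. Then $\sigma$ is a bijection from shapes to *arc steps*, meaning $(1,0,0)$ and the steps with $\eta<0$.

**Theorem 1.** There is an explicit bijection from noncrossing arc diagrams on $n$ points to excursions with $n-1$ steps, with the following properties.

1. The $i$th step of the image of $\delta(x)$ is an arc step if and only if $x_i>x_{i+1}$. It then equals $\sigma(u)$, where $u$ is the shape of the arc of that descent.
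2. Rotating the diagram by a half-turn reverses the order of the steps and replaces each $(l,r,\eta)$ by $(1-r,1-l,\eta)$.

In particular, for every $k$, $N(n,k)$ counts the excursions with $n-1$ steps, all having $\eta\ge-k$.

Thus any restriction or weighting of shapes becomes the same restriction or weighting of individual steps.

**Theorem 2 (fixed $k$).** Fix $k\ge1$. Below, $c$ denotes positive constants depending on the family.

**(a)** We have $N(n,k)\sim c\,\mu_k^n\,n^{-\alpha_k}$, where
$$\mu_k=\frac{2(k+1)^{k+1}}{k^k},\qquad \alpha_k=1+\frac{\pi}{\arccos\frac{Q-1}{Q+1}},\qquad Q=(2k+1)\big(2\lfloor k/2\rfloor+1\big).$$

**(b)** We have $N^+(n,k)\sim c\,\mu^nn^{-1-\pi/\theta}$. If $k=2m$, then
$$\mu=\frac{4(m+1)^{m+1}}{m^m},\qquad \cos\theta=\sqrt{\frac{2m(m+1)}{2m(m+1)+1}}.$$
If $k$ is odd, put $K=k+1$ and $M=\sqrt{K^2+1}$. Then
$$\mu=(K+M)\Big(\frac{M+1}{K}\Big)^K,\qquad \cos\theta=\frac{M(K+M)-1}{M(K+M)+1}.$$

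**(c)** For $k\ge2$, neither $\sum_nN(n,k)z^n$ nor $\sum_nN^+(n,k)z^n$ is D-finite.

**(d)** The number of centrally symmetric diagrams on $2n$ points with shapes in $\mathcal U_k$ is asymptotic to $c\,\mu_k^nn^{-\alpha_k/2}$.

For example, $N(n,3)\sim c\,(512/27)^nn^{-1-\pi/\arccos(10/11)}$. The first four families in the table are known to be D-finite, so (c) completes the classification. The diagrams in (d) are the type B diagrams of [12]; for $k=1$ see [14]. We do not determine the constants $c$.

For $s>0$, let $1/\varphi(s)$ be the least positive root of the polynomial
$$\sum_{j\ge0}\frac{(-z)^j}{j!}(s+1-j)_+^j .$$
Section 5 shows that $\varphi$ is well defined, continuous and strictly increasing.

**Theorem 3 (growing $k$).** Let $n\to\infty$ and $k=k(n)\ge1$.

**(a)** If $k=o(n)$, then $N(n,k)=\mu_k^n\,(k/n)^{(1+o(1))\alpha_k}$.

**(b)** If $k/n\to\kappa>0$, then
$$\frac1n\log\frac{N(n,k)}{n!}\to 1+\max_{0<s\le1/\kappa}\Big\{\log\big(2\kappa\varphi(s)\big)-2\kappa\int_0^s\operatorname{arccosh}\sqrt{\varphi(s)/\varphi(u)}\,du\Big\}.$$
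The limit is negative exactly when $\kappa<1/2$.

**(c)** If $k=n/2-(y+o(1))n^{3/5}$ with $y\ge0$, then
$$N(n,k)/n!\to\exp\big(-\tfrac4{15}(2y)^{5/2}\big).$$
Consequently, $N(n,k)\sim n!$ if and only if $k\ge n/2-o(n^{3/5})$.

The encoding behind Theorem 1 is a version of the Françon–Viennot bijection. The new point is that, in suitable coordinates, every shape is read from one step. Deducing asymptotics and non-D-finiteness from a walk model follows the method of [9, 10], also used in [6].

## 2. Proof of Theorem 1

Let $x\in S_n$. For $0\le i\le n$, let $w^i$ be the word indexed by $0,\dots,n+1$ that has $\mathsf L$ at $0,x_1,\dots,x_i$ and $\mathsf R$ elsewhere. Singling out index $x_i$, write
$$w^{i-1}=A_i\,\mathsf R\,B_i,\qquad w^i=A_i\,\mathsf L\,B_i.$$
Let $d(w)$ be the number of factors $\mathsf{RL}$ in $w$, and put $X_i=d(A_i)$ and $Y_i=d(B_i)$. Let $l_i\in\{0,1\}$ indicate that $A_i$ ends with $\mathsf R$, and let $r_i\in\{0,1\}$ indicate that $B_i$ begins with $\mathsf R$. With $D_i=d(w^i)$, we have
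$$D_{i-1}=X_i+Y_i+1-r_i,\qquad D_i=X_i+Y_i+l_i,\qquad D_0=D_n=0.\tag{1}$$

**Bijectivity.** We claim that every solution of (1) with integers $X_i,Y_i\ge0$ and $l_i,r_i\in\{0,1\}$ arises from exactly one $x$.

In the sequence $x^{-1}(1),\dots,x^{-1}(n),\infty$, replace each maximal block of entries greater than $i$ by a *slot* $\circ$. Call the result state $i$. It has $D_i+1$ slots and ends with a slot. State $0$ is a single slot. State $i$ arises from state $i-1$ by replacing slot number $X_i+1$ by $\circ^{l_i}\,i\,\circ^{r_i}$.

Such a replacement is possible and leaves a final slot exactly when $0\le X_i\le D_{i-1}$, with $r_i=1$ if $X_i=D_{i-1}$. By (1), this is the condition $X_i,Y_i\ge0$. Hence any solution of (1) builds a permutation followed by one slot. That permutation determines all earlier states, since a replacement is undone by merging $i$ and its adjacent slots into one slot. This proves the claim.

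Now put $h_i=X_i+Y_i$ and $p_i=X_i-Y_i$, and define the $i$th step to be
$$(l_i,\ r_{i+1},\ p_{i+1}-p_i).$$
Conditions (1) say precisely that $h_1=h_n=0$, $r_1=1$, $l_n=0$ and $h_{i+1}-h_i=l_i+r_{i+1}-1$. So solutions of (1) correspond to excursions. Composing with $\delta^{-1}$ gives the bijection.

**Shapes.** Suppose $x_i>x_{i+1}$, and let $v$ be the word of the arc. Then $A_i=A_{i+1}\mathsf Rv$ and $B_{i+1}=v\mathsf LB_i$. Therefore
$$X_i-X_{i+1}=d(\mathsf Rv),\qquad Y_{i+1}-Y_i=d(v\mathsf L).$$
These are the numbers of $\mathsf L$-runs and $\mathsf R$-runs of $v$, so $-\eta$ is the length of the shape $u$ of the arc. Moreover, $l_i$ records the last letter of $\mathsf Rv$, and $r_{i+1}$ records the first letter of $v\mathsf L$. The step is therefore $\sigma(u)$, including when $v$ is empty.

Suppose instead $x_i<x_{i+1}$. Then $A_{i+1}=A_i\mathsf Lv$ and $B_i=v\mathsf RB_{i+1}$ for some word $v$. Hence
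$$\eta=2d(v)+l_i+1-r_{i+1}\ge0,$$
with equality only if $(l_i,r_{i+1})=(0,1)$. This is not an arc step.

**Symmetry.** The half-turn replaces $x_i$ by $n+1-x_{n+1-i}$. The new word $w^i$ is the old word $w^{n-i}$ reversed, with $\mathsf L$ and $\mathsf R$ exchanged. This operation preserves $d$. So the new data at time $n+1-i$ are $(Y_i,X_i,1-r_i,1-l_i)$, which gives property 2. ∎

**An exact recurrence.** Let $f_1$ be the indicator of the origin. For $|p|\le h$ and $p\equiv h\pmod2$, put
$$f_{i+1}(h,p)=\sum_{q\le p+k}\big(f_i(h-1,q)+2f_i(h,q)+f_i(h+1,q)\big),$$
and put $f_{i+1}=0$ elsewhere. Then $N(n,k)=f_n(0,0)$.

For $k=2$ this gives $1,2,6,24,116,642,3938$, in agreement with [2]. For $k=3$ it gives $1,2,6,24,120,712,4824$. The arXiv version of [2] lists $4804$ as the seventh term, but a direct count confirms $4824$. The excluded permutations fall into disjoint cases: $10\cdot12$ with a forbidden arc from $1$ to $7$, and $2\cdot24$ each with one from $1$ to $6$ or from $2$ to $7$.

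## 3. Proof of Theorem 2

We use the following planar case of results of Denisov and Wachtel [9, Theorems 1, 3, 5, 6 and Example 2].

Let $Z$ be a random walk on $\mathbb Z^2$ started at $0$. Suppose its increments have mean zero and finite moments of all orders, and give positive probability to $(0,0)$, $(\pm1,0)$ and $(0,\pm1)$. Let $-\cos\theta$ be the correlation of the coordinates, let $\beta=\pi/\theta$, and let $\tau$ be the exit time from $\mathbb Z_{\ge0}^2$. Then:

* **(D1)** $\mathbb P(\tau>T)\sim cT^{-\beta/2}$, and $Z_T/\sqrt T$ conditioned on $\tau>T$ converges in law.
* **(D2)** $T^{\beta/2+1}\mathbb P(Z_T=z,\tau>T)-F(z/\sqrt T)\to0$ uniformly in $z$. Here $F$ is continuous, is positive in the open quadrant, and has Gaussian decay.
* **(D3)** $\mathbb P(Z_T=0,\tau>T)\sim c'T^{-\beta-1}$.

The five required steps ensure strong aperiodicity. They also let both $Z$ and $-Z$ move deep into the quadrant, which gives $c,c'>0$.

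For $w>0$ and $0<t<1$, let $\chi=\sum w^\xi t^\eta$, summed over the allowed steps. Give each allowed step probability $w^\xi t^\eta/\chi$. Every allowed excursion with $n-1$ steps then has probability $\chi^{1-n}$. By Theorem 1, the number of diagrams is
$$\chi^{n-1}P_n,\tag{2}$$
where $P_n$ is the probability that $n-1$ independent steps form an excursion.

In the coordinates $X=(h+p)/2$ and $Y=(h-p)/2$, the wedge is the quadrant. The five required steps are allowed because $k\ge1$. By (D3), it remains to make the mean zero and compute $\theta$. Note that if $\xi$ and $\eta$ are uncorrelated, then
$$\cos\theta=\frac{Q-1}{Q+1},\qquad Q=\frac{\operatorname{Var}\eta}{\operatorname{Var}\xi}.$$

**(a)** Take $w=1$ and $t=k/(k+1)$. Then $\chi=2t^{-k}/(1-t)=\mu_k$. The variable $\eta+k$ is geometric, with mean $k$ and variance $k(k+1)$. Given $\eta$, the variable $\xi$ is $0$ if $\eta$ is even and a uniform sign if $\eta$ is odd. So both means and the covariance vanish. Finally, $\operatorname{Var}\xi=\mathbb P(\eta\text{ odd})$, which is $k/(2k+1)$ for even $k$ and $(k+1)/(2k+1)$ for odd $k$. This gives the stated $Q$.

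**(b)** If $k=2m$, choose the extra step to have $\xi=1$. Then
$$\chi=\frac{t^{-2m}(2+tw+t/w)}{1-t^2}+wt^{-2m-1}=\frac{t^{-2m}}{1-t^2}\Big(2+\frac wt+\frac tw\Big).$$
Take $w=t=\sqrt{m/(m+1)}$. The factorization shows that $(\Delta X,\Delta Y)$ has the law of $(G,\zeta-G)$, with $G$ and $\zeta$ independent. Here $G+m$ is geometric with mean $m$, and $\zeta$ takes the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Their variances are $m(m+1)$ and $\frac12$, which gives the result.

If $k$ is odd, the extra step has $\xi=0$. Take $w=1$, so that $\mathbb E[\xi\mid\eta]=0$ and $\chi=t^{-K}(1+t)/(1-t)$. At $t=(M-1)/K$,
$$\frac{2t}{1-t^2}=K,\qquad\frac{1+t^2}{1-t^2}=M,\qquad\frac{1+t}{1-t}=K+M.$$
Differentiating $\log\chi$ with respect to $\log t$ gives $\mathbb E\eta=0$ and $\operatorname{Var}\eta=KM$. Also
$$\operatorname{Var}\xi=\frac{2t^{-k}}{(1-t^2)\chi}=\frac K{K+M}.$$
Hence $Q=M(K+M)$, as required.

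**(c)** By [10, Theorem 3], an integer sequence asymptotic to $c\mu^nn^{-\alpha}$, with $c>0$ and $\alpha$ irrational, has a generating function that is not D-finite.

For $k\ge2$, each value of $\cos\theta$ above has degree at most $2$ over $\mathbb Q$. Each is also at least $7/8>\sqrt3/2$, so $0<\theta<\pi/6$. But $\cos(2\pi j/q)$, with $j$ and $q$ coprime, has degree at most $2$ only if $q\le12$. Hence $\theta/\pi$ is irrational.

**(d)** Use the walk from (a), write $(h_T,p_T)$ for its position after $T$ steps, and put $T=n-1$. By Theorem 1, a symmetric diagram is determined by a $T$-step walk in the wedge, ending at some $(h,p)$, and a middle step to $(h,-p)$. There are two allowed middle steps if $p\le k/2$, and none otherwise. So the count is
$$2\mu_k^T\sum_{p\le k/2}t^{-p}\,\mathbb P(\tau>T,\ p_T=p).\tag{3}$$

Split the $T$ steps into three nearly equal parts. Survival during the first part has probability $O(T^{-\beta/2})$. By the ordinary local limit theorem, the increment of $p$ in either later part takes any given value with probability $O(T^{-1/2})$. Thus the probability in (3) is $O(T^{-(\beta+1)/2})$, uniformly in $p$.

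If also $h_T>A\sqrt T$, then one part increases $h$ by more than $A\sqrt T/3$. Apply (D1) to that part if it is the first, and Chebyshev's inequality otherwise. Apply the local bound to a different part among the last two. This improves the estimate by a factor tending to $0$ as $A\to\infty$.

For $h_T\le A\sqrt T$, summing (D2) gives a Riemann sum of $F$ along the diagonal. It follows that, for each fixed $p$, the probability in (3) is asymptotic to a positive constant times $T^{-(\beta+1)/2}$. Dominated convergence in (3) finishes the proof. ∎

## 4. Proof of Theorem 3(a)

By Theorem 2 and passage to subsequences, we may assume $k\to\infty$. Then $\alpha_k\sim\gamma_0k$, where $\gamma_0=\pi/\sqrt2$. Use the walk from Theorem 2(a). By (2), we must show
$$\log P_n=-(\gamma_0+o(1))\,k\log(n/k).\tag{4}$$
Both $k$ and $\log n$ are $o(k\log(n/k))$.

We have $\operatorname{Var}\xi\to\frac12$ and $\operatorname{Var}(\eta/k)\to1$, and the fourth moments of $\xi$ and $\eta/k$ are bounded. Scale time by $s^2$, increments of $h$ by $s$, and $p$ by $sk$. By Donsker's theorem for triangular arrays, as $k,s\to\infty$ the walk converges to $(W'/\sqrt2,W)$, where $W$ and $W'$ are independent standard Brownian motions.

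We use the standard estimates, for fixed $a>\frac12$ and all $\Lambda\ge1$,
$$\sup_y\mathbb P_y\big(|W|\le a\text{ on }[0,\Lambda]\big)\le C_ae^{-\pi^2\Lambda/(8a^2)},\tag{5}$$
$$\inf_{|y|\le1/2}\mathbb P_y\big(|W|<a\text{ on }[0,\Lambda],\ |W_\Lambda|<\tfrac14\big)\ge c_ae^{-\pi^2\Lambda/(8a^2)}.\tag{6}$$
The scaled starting points below range over compact sets, so the resulting bounds for the walk are uniform in them. Note that $\gamma_0^2/4=\pi^2/8$.

### Upper bound

Fix $0<\gamma<\gamma_0$, and choose $a>1$ with $\gamma^2/4<\pi^2/(8a^2)$. From a state $(h,p)$ in the wedge, put $H=h+Ck$ and $s=H/k$, and run a block of $\lceil\Lambda s^2\rceil$ steps. Let $H'$ be the new value of $h+Ck$. We claim that, for suitable constants $\Lambda,C$ and all large $k$,
$$\mathbb E\big[(H'/H)^{\gamma k};\ \text{the block stays in the wedge}\big]\le\tfrac12.\tag{7}$$

Indeed, $(H'/H)^{\gamma k}\le e^{\gamma\Delta h/s}$, and for fixed $\Lambda$ the latter variables are bounded in $L^2$. The fluctuations of $h$ have order $s=H/k$. So, outside an event of probability $o(1)$, staying in the wedge forces $|p|\le aH$ throughout. By (5), the upper limit of the expectation as $k,s\to\infty$ is at most
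$$C_a\exp\big(\gamma^2\Lambda/4-\pi^2\Lambda/(8a^2)\big).$$
Choose $\Lambda$ to make this less than $\frac12$, and then choose $C$ large. This proves (7).

Run such blocks successively from the origin. Let $H_j$ be the value of $H$ after $j$ blocks, or $0$ if the walk has left the wedge by then. By (7), $\mathbb EH_j^{\gamma k}\le2^{-j}(Ck)^{\gamma k}$.

Survival for $T$ steps implies $\sum_j2\Lambda(H_j/k)^2\ge T$. With $\rho=2^{-1/(\gamma k)}$, some $j$ then satisfies
$$H_j^2\ge\frac{Tk^2}{2\Lambda}(1-\rho)\rho^j\ge cTk\rho^j.$$
Markov's inequality gives
$$\mathbb P(\tau>T)\le\sum_{j\ge0}2^{-j/2}\Big(\frac{C^2k}{cT}\Big)^{\gamma k/2}.$$

Take $T=\lfloor(n-1)/2\rfloor$. In an excursion, the first $T$ steps stay in the wedge. So do the last $T$ steps after applying the symmetry of Theorem 1, which preserves the step law. Hence $P_n\le\mathbb P(\tau>T)^2$. Letting $\gamma\uparrow\gamma_0$ gives the upper bound in (4).

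### Lower bound

Fix $\gamma>\gamma_0$, keep the same $T$, and put $S=\sqrt{n/k}$. Let $q$ be the probability of staying in the wedge for $T$ steps and ending with $p=0$. We show
$$\log q\ge-(\gamma+o(1))\,k\log S.\tag{8}$$
Every step with $|\eta|\le k$ has probability at least $c/k$. Let $C$ be a large integer. We construct the walk in three stages.

*Stage 1.* Take $Ck$ steps with $\xi=1$, keeping $0\le p\le\min(h,k)$. At height $h$ there are at least $\min(h,k)/2$ choices of $p$. The probability is therefore at least $(c/2)^{Ck}k!/k^k=e^{-O(k)}$.

*Stage 2.* Call a state *$H$-good* if $h\ge H$ and $|p|\le H/2$. Stage 1 ends in a $Ck$-good state. Fix $a\in(\frac12,1)$. From an $H$-good state, with $s=H/k\ge C$, run $\lceil\Lambda s^2\rceil$ steps. Require $|p|<aH<h$ throughout, and require $|p|<H/4$ and $\Delta h>\gamma_0\Lambda s/2$ at the end. The final state is then $H(1+\gamma_0\Lambda/(2k))$-good.

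By (6) and the Gaussian tail estimate, the lower limit of the probability of this event, as $k,s\to\infty$, is at least
$$\exp\Big(-\Lambda\Big(\frac{\pi^2}{8a^2}+\frac{\gamma_0^2}4\Big)-o(\Lambda)\Big)\qquad(\Lambda\to\infty).$$
Choose $a$ close to $1$, then $\Lambda$ large, then $C$ large. For large $k$, the probability is at least $e^{-\gamma\gamma_0\Lambda/2}$.

Repeat, multiplying $H$ by $1+\gamma_0\Lambda/(2k)$ each time, until $s\ge S/2$. This takes $(1+o(1))\,2k\log S/(\gamma_0\Lambda)$ blocks, and so has probability at least $e^{-(\gamma+o(1))k\log S}$. Summing a geometric series shows that it uses at most $n/4$ steps.

*Stage 3.* Now $s\sim S/2$ and $H=sk$, and between $n/5$ and $n/2$ steps remain. We first control $p$ alone.

By (6), the following holds for $u\ge C$, if $C$ is large enough. A block of any length in $[u^2,2u^2]$ that starts with $|p|\le uk/2$ stays in $|p|<auk$ and ends with $|p|\le uk/4$, with probability bounded below by a positive constant.

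Use $O(k)$ such blocks with $u=s$. Then use one block for each $u=s/2,s/4,\dots$ that is at least $C$. Now $|p|\le Ck/2$, and $C$ further steps bring $p$ monotonically to $0$ with probability at least $(c/k)^C$. The shrinking blocks and final steps take $O(s^2)=o(n)$ time, so the first blocks can be chosen to make the total length exactly $T$. All this has probability at least $e^{-O(k+\log S)}$.

Given the values of $\eta$, the increments of $h$ are independent, centred and bounded by $1$. By Kolmogorov's inequality, $h$ falls to $aH$ during this stage with conditional probability $O(n/H^2)=O(1/k)$. This proves (8).

Finally, let $q_h$ be the part of $q$ coming from walks ending at $(h,0)$. By symmetry, an excursion of $2T$ steps has probability at least $\sum_hq_h^2\ge q^2/(T+1)$. Appending a zero step if needed gives $P_n\ge cq^2/(kn)$. Letting $\gamma\downarrow\gamma_0$ completes the proof of (4). ∎

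## 5. Proof of Theorem 3(b)

### The function $\varphi$

On $C[0,s]$, define
$$\mathcal K_sf(y)=\int_{(y-1)_+}^sf(u)\,du.$$
For $z\ne0$, the equation $f=z\mathcal K_sf$ is equivalent to
$$f(y)=f(0)-z\int_0^{(y-1)_+}f,\qquad f(0)=z\int_0^sf.$$
The first equation forces $f=f(0)E_z$, where
$$E_z(y)=1+\sum_{j\ge1}\frac{(-z)^j}{j!}(y-j)_+^j.$$
For nonzero $f$, the second says $E_z(s+1)=0$.

The operator $\mathcal K_s$ is compact and positive, and some power of it is strongly positive. By the Krein–Rutman theorem, its spectral radius is a positive eigenvalue with a strictly positive eigenfunction. That eigenvalue is therefore $\varphi(s)$, with eigenfunction $g_s=E_{1/\varphi(s)}$.

After rescaling to $[0,1]$, these compact operators depend norm-continuously on $s$, so $\varphi$ is continuous. For $s<s'$ we have $\mathcal K_sg_{s'}<\varphi(s')g_{s'}$ on $[0,s]$, so $\varphi$ is strictly increasing. For $s\le1$ we have $\varphi(s)=s$ and $g_s=1$. For $s>1$ we have $\mathcal K_s^21<s^2$, so $\varphi(s)<s$.

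Put
$$\vartheta_s(u)=2\operatorname{arccosh}\sqrt{\varphi(s)/\varphi(u)},\qquad\Psi(s)=\log\varphi(s)-\kappa\int_0^s\vartheta_s(u)\,du.$$
The function $\Psi$ is continuous and tends to $-\infty$ at $0$. Let $\Psi^*$ be its maximum on $(0,1/\kappa]$. By Stirling's formula, the stated limit is equivalent to
$$\log N(n,k)=n\log(2k)+n\Psi^*+o(n).\tag{9}$$

### Reduction to height paths

Put $m=k/2$, $s_h=(h+1)/m$ and $\omega(h)=m\varphi(s_h)$. Fix the heights $h_1,\dots,h_n$. The positions $X_i\in\{0,\dots,h_i\}$ must satisfy
$$X_{i+1}\ge X_i-m+(h_{i+1}-h_i)/2.$$
Uniformly for $0\le X\le h\le n$ and $h'\ge0$ with $|h'-h|\le1$,
$$\sum_{X'\text{ allowed}}g_{s_{h'}}(X'/m)=(1+o(1))\,\omega(h')\,g_{s_h}(X/m).\tag{10}$$
If $s_{h'}\le\frac12$, this holds exactly, both sides being $h'+1$. Otherwise it is a Riemann sum for the eigenvalue equation. It is uniform because $g_s(y)$ is jointly continuous and bounded away from zero on the relevant compact set.

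Iterating (10), and using $\omega(0)=g_s(0)=1$, gives
$$N(n,k)=e^{o(n)}\sum\ \prod_{i=1}^{n-1}\omega(h_i).\tag{11}$$
The sum is over nonnegative paths from $0$ to $0$ with $n-1$ steps, each being an up step, a down step, or one of two level steps. We call the product the *weight* of the path.

### Upper bound

Consider paths with maximum height $H$. Put $s=s_H$, so that $s\le(n+1)/k$, and put $b_h=\vartheta_s(s_h)$. Then $b_h$ decreases with $h$, and
$$\omega(h)\,(2+e^{b_h}+e^{-b_h})=4\omega(H)=2k\varphi(s).\tag{12}$$

A path from $0$ to $H$ within $[0,H]$ crosses each edge $\{h,h+1\}$ once more upwards than downwards. Hence
$$\sum_ib_{h_i}(h_{i+1}-h_i)\ge\sum_{h<H}b_h\ge m\int_0^s\vartheta_s-O(\log n).$$
Multiply the weight of each such path by the exponential of the left side. By (12), these modified weights sum to at most $(2k\varphi(s))^T$ over paths of length $T$. So the original weights sum to at most
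$$n^{O(1)}(2k\varphi(s))^T\exp\Big(-m\int_0^s\vartheta_s\Big).$$

Split each path in (11) at its first maximum and reverse the second part. Reversal changes the weight by a factor of at most $n$. Summing over $H$ and the splitting time gives the upper bound in (9).

### Lower bound

Let $s$ attain $\Psi^*$. Put $v(u)=\sqrt{1-\varphi(u)/\varphi(s)}=\tanh(\vartheta_s(u)/2)$, with $v(0)=1$. For $s'<s$, the inequality $\Psi(s')\le\Psi(s)$ gives
$$\kappa\int_0^{s'}\frac{\vartheta_s(u)-\vartheta_{s'}(u)}{\log\varphi(s)-\log\varphi(s')}\,du\le1.$$
The integrand is nonnegative and tends to $1/v(u)$ as $s'\uparrow s$. By Fatou's lemma,
$$\kappa\int_0^s\frac{du}{v(u)}\le1.\tag{13}$$

Fix a large $J$, and put $u_j=js/J$, $H_j=\lfloor mu_j\rfloor$ and $d_j=H_{j+1}-H_j$. For $0\le j<J$, climb from $H_j$ to $H_{j+1}$ in $n_j=\lceil d_j/v(u_j)\rceil$ steps without going below $H_j$. Since $1/v$ is strictly increasing, (13) gives $2\sum n_j<n-1$ for large $n$.

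Every step sequence with nonnegative sum has a cyclic shift with nonnegative partial sums. So for $j\ge1$, the number of climbs is at least
$$\frac1{n_j}\binom{2n_j}{n_j+d_j}=e^{o(n)}\Big(\frac{4\varphi(s)}{\varphi(u_j)}\Big)^{n_j}e^{-\vartheta_s(u_j)d_j}.$$
Each of their steps has weight at least $m\varphi(u_j)$. The first climb goes straight up and has weight
$$H_1!=(2k\varphi(s))^{H_1}\exp\big(-O(n\log J/J)\big).$$

Descend by reversed climbs. Spend the remaining $n'$ steps between the ascent and the descent, going from $H_J$ to $H_J$ without falling below $H_J$. These paths are counted by a Catalan number, of size $4^{n'}e^{o(n)}$, and each step has weight at least $m\varphi(s)$.

Since $\vartheta_s$ decreases, $\sum_{j\ge1}\vartheta_s(u_j)d_j\le m\int_0^s\vartheta_s+o(n)$. Multiplying the contributions gives
$$\log N(n,k)\ge n\log(2k)+n\Psi^*-O(n\log J/J)-o(n).$$
Letting $J\to\infty$ proves (9).

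### The sign of the limit

Since $\varphi(u)\le u$,
$$\int_0^s\operatorname{arccosh}\sqrt{\varphi(s)/\varphi(u)}\,du\ge\int_0^{\varphi(s)}\operatorname{arccosh}\sqrt{\varphi(s)/u}\,du=\varphi(s),$$
with equality exactly when $s\le1$. Also $1+\log z-z\le0$, with equality only at $z=1$. So the limit is zero exactly when $2\kappa s=1$ for some $s\le1$, that is, when $\kappa\ge\frac12$. Otherwise it is negative. ∎

## 6. Proof of Theorem 3(c)

Generate a uniform permutation by ranking independent uniform variables $V_1,\dots,V_n$ on $[0,1]$. At a descent $i$, let $C_i$ be the length of the shape of its arc. Put $z_i=2i/n-1$.

Condition on the values $V_i>V_{i+1}$. The length of the arc's word has mean $(n-2)(V_i-V_{i+1})$. Given its length, the word is an ordered sample without replacement from $i-1$ letters $\mathsf L$ and $n-i-1$ letters $\mathsf R$. Two adjacent letters therefore differ with probability $(1-z_i^2)/2+O(1/n)$. So the conditional mean of $C_i$ is
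$$\tfrac n2(1-z_i^2)(V_i-V_{i+1})+O(1).$$
Changing one of the other variables changes $C_i$ by at most $2$. By the bounded differences inequality and a union bound, with probability tending to $1$ every $C_i$ is within $n^{0.55}$ of its conditional mean.

Let $y>0$ and $\varepsilon=2yn^{-2/5}$. Define the events
$$\mathcal E_i=\{(1-z_i^2)(V_i-V_{i+1})>1-\varepsilon\}.$$
Then $\mathbb P(\mathcal E_i)=\frac12(\varepsilon-z_i^2)_+^2/(1-z_i^2)^2$, and hence
$$\sum_i\mathbb P(\mathcal E_i)\sim\frac n4\int_{-\sqrt\varepsilon}^{\sqrt\varepsilon}(\varepsilon-z^2)^2\,dz=\frac4{15}(2y)^{5/2}.$$

Each $\mathcal E_i$ is independent of the family $\{\mathcal E_j:|j-i|\ge2\}$. Consecutive events are disjoint once $\varepsilon<\frac12$, and $\max_i\mathbb P(\mathcal E_i)\to0$. Under these conditions, the Chen–Stein theorem [15, Theorem 1] shows that the number of events that occur converges to a Poisson variable with mean $\frac4{15}(2y)^{5/2}$.

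The error $n^{0.55}=o(n^{3/5})$ is absorbed by an arbitrarily small change of $y$. Therefore
$$\frac{N(n,k)}{n!}=\mathbb P(C_i\le k\text{ at every descent})\to\exp\big(-\tfrac4{15}(2y)^{5/2}\big).$$
The case $y=0$ and the final assertion follow by monotonicity in $k$. ∎
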